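\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,esint,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\dmin}{d_{\min}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\osc}{osc}
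\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Einstein's Effective Viscosity in Sedimentation at Small Fixed Particle Volume Fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ well-separated rigid spheres that settle without inertia in a Stokes fluid. H\"ofer and Schubert proved that the transport-Stokes system with Einstein's viscosity describes their motion up to an error $\phi^2|\log\phi|$, provided that the volume fraction satisfies $\phi\log N\to0$. We reduce the error to $\phi^2$ in all Wasserstein distances, including $\W_\infty$, and show that this rate is optimal. Our main contribution concerns the range of $\phi$. For a class of random initial configurations, it suffices that $\phi\log\log N$ is small. For locally ordered configurations, which can approximate any compactly supported Lipschitz density, $\phi$ may be a small constant independent of $N$. The proof rests on a Lipschitz estimate for the fluid velocity that is uniform in $N$, obtained by a large-scale regularity argument for the moving microstructure.
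\end{abstract}

\section{Introduction}

Consider $N$ disjoint balls $\B_j=B_R(X_j)\subset\R^3$ in a Stokes fluid, each subject to the force $g/N$ and to no torque, where $g\in\R^3$. Write $eu=\frac12(\nabla u+\nabla u^T)$, and call a field \emph{rigid} if its symmetric gradient vanishes in all the balls. The fluid velocity is the unique rigid divergence-free field $u_N\in\dot H^1(\R^3)$ such that
\begin{equation}\label{eq:micro}
2\int_{\R^3}eu_N:e\psi=\frac gN\cdot\sum_{j}\fint_{\partial\B_j}\psi
\qquad\text{for all rigid divergence-free }\psi\in\dot H^1(\R^3).
\end{equation}
Starting from a configuration $X^0=\{X_1^0,\dots,X_N^0\}$, the particles move according to
\begin{equation}\label{eq:ode}
\dot X_j=u_N(X_j).
\end{equation}
This evolution is well posed as long as the balls do not touch \cite{Hof18}. We set
\[
\rho_N=\frac1N\sum_j\delta_{X_j},\qquad \dmin=\min_{i\ne j}|X_i-X_j|,\qquad \phi=\frac{4\pi}3NR^3 .
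\]
According to Einstein's formula, the suspension should behave like a fluid of viscosity $1+\frac52\phi\rho$. We therefore compare $(\rho_N,u_N)$ with the solution of
\begin{equation}\label{eq:eff}
\left\{\begin{aligned}
-\dv\big((2+5\phi\rho_\eff)eu_\eff\big)+\nabla p&=\rho_\eff\,g, & \dv u_\eff&=0,\\
\partial_t\rho_\eff+\big(u_\eff+(6\pi NR)^{-1}g\big)\cdot\nabla\rho_\eff&=0, & \rho_\eff(0)&=\rho_0 .
\end{aligned}\right.
\end{equation}
The correction to the viscosity survives the limit $N\to\infty$ only if $\phi$ stays positive. The purpose of this paper is to reach that regime.

\subsection{Previous results}

Jabin and Otto \cite{JO04} determined when the interaction between the particles is negligible. The transport-Stokes system without viscosity correction was derived by H\"ofer \cite{Hof18} and Mecherbet \cite{Mec19}.

The closest earlier result is due to H\"ofer and Schubert \cite[Theorem 1.2]{HS21}. They assume $\dmin(0)\ge cN^{-1/3}$, $\phi\log N\to0$ and $\rho_0\in W^{1,1}\cap W^{1,\infty}$. With $\eta_p:=\W_p(\rho_N(0),\rho_0)$, where $\W_p$ is the $p$-Wasserstein distance, they prove for $p<\infty$ and on bounded time intervals that
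\begin{equation}\label{eq:HS}
\W_p(\rho_N(t),\rho_\eff(t))\le C\big(\phi^2|\log\phi|+\phi\,\eta_\infty|\log\eta_\infty|+\eta_p\big).
\end{equation}
They also obtain this bound for $u_N-u_\eff$ in $L^q_{\rm loc}$, $q<3$, and they point out that $\phi^2$ should be the optimal rate. Duerinckx \cite{Due23} treated non-spherical particles with weaker buoyancy for small $\phi\log N$, with an error $\phi^2|\log\phi|\log N$. G\'erard-Varet and H\"ofer \cite{GH24} described the orientations to first order in $\phi$ when $\phi(\log N)^2\to0$. In these works $\phi$ has to vanish as $N\to\infty$, because the sum $R^3\sum_{j\ne i}|X_i-X_j|^{-3}\sim\phi\log N$ enters the control of the particle distances. Li \cite{Li26} allows a fixed ratio of radius to spacing for particles on a surface, where this sum has no logarithmic divergence.

Much more is known when the positions are given. Einstein's formula is justified in \cite{NS20,HW20,GH21,DG20}, the next order is analyzed in \cite{GH20,DG20}, and a large-scale regularity theory for random suspensions is developed in \cite{DG21}. The coefficient of $\phi^2$ depends on the microscopic arrangement of the particles. A related obstruction to mean-field descriptions of orientations was proved in \cite{HMS24}.

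\subsection{Main results}

Fix $M\ge2$. We assume throughout that, for some $\eps>0$,
\begin{equation}\label{H1}\tag{H1}
\dmin(0)\ge\eps,\qquad M^{-1}\le N\eps^3\le M,\qquad |g|\le M .
\end{equation}
To go beyond $\phi\log N\ll1$, we ask that the local statistics of the initial configuration vary slowly in space.

A \emph{pattern} is a subset of $\R^3$ whose points have mutual distances at least $1$. The pattern seen from $y\in\R^3$ is $P_y=(X^0-y)/\eps$. An \emph{observable of range} $K\ge1$ is a map $\Psi$ from patterns to $[-1,1]$ that is a Borel function of $P\cap B_K$. With $Q_\ell=[-\ell/2,\ell/2]^3$, we put $\Psi^\ell(P)=\fint_{Q_\ell}\Psi(P-h)\dd h$.

\begin{defi}\label{def:local}
The configuration $X^0$ is \emph{locally ordered} if for every $y\in\R^3$ there is a probability law on patterns, with expectation $\E_y$ and variance $\Var_y$, such that every observable $\Psi$ of range $K$ satisfies
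\begin{align}
\Var_y(\Psi^\ell)&\le M\,\frac K\ell\,\Var_y(\Psi)&&\text{for all }\ell\in2^{\mathbb N},\ \ell\ge4K,\label{S1}\tag{S1}\\
\Big|\fint_{B_r(y)}\Psi(P_x)\dd x-\E_y\Psi\Big|&\le MK^3\Big(r+\frac\eps r\Big)^{1/2}&&\text{for all }r\in[\eps,1].\label{S2}\tag{S2}
\end{align}
A random $\eps$-separated configuration $X^0\subset B_{1/\eps}$ is \emph{locally mixing} if there are deterministic laws satisfying \eqref{S1} such that \eqref{S2} holds, for each fixed $(y,r,\Psi)$, with probability at least $1-Me^{-r/\eps}$.
\end{defi}

By a solution of \eqref{eq:eff} we mean any distributional solution with $\rho_\eff\in L^\infty(0,T;L^1\cap L^\infty)$ and $u_\eff\in L^\infty(0,T;\dot H^1)$. By \cite{DL89}, $\rho_\eff(t)$ is then the image of $\rho_0$ under a measure-preserving flow. For $\rho_0\in W^{1,1}\cap W^{1,\infty}$ and small $\phi$, well-posedness is proved in \cite{HS21}.

\begin{thm}\label{th:main}
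For all $M\ge2$ and $T>0$ there are $\delta,C>0$ with the following property. Let $\rho_0\le M$ be a probability density. Assume \eqref{H1}, $N^{-1/3}\le\phi\le\delta$, and one of the following:
\begin{itemize}
\item[(a)] $\phi\log N\le\delta$;
\item[(b)] $X^0$ is locally mixing and $\phi\log\log N\le\delta$;
\item[(c)] $X^0$ is locally ordered.
\end{itemize}
Then the solution of \eqref{eq:micro}--\eqref{eq:ode} exists on $[0,T]$, and for $t\le T$
\begin{equation}\label{eq:lip}
\|\nabla u_N(t)\|_{L^\infty}\le C,\qquad \dmin(t)\ge\dmin(0)e^{-Ct}.
\end{equation}
Moreover, for every solution of \eqref{eq:eff}, all $t\le T$ and all $p,q\in[1,\infty]$ with $\frac1q>\frac1p-\frac13$,
\begin{align}
\W_p(\rho_N(t),\rho_\eff(t))&\le C\big(t\phi^2+\W_p(\rho_N(0),\rho_0)\big),\label{eq:W}\\
\sup_x\|u_N(t)-u_\eff(t)\|_{L^q(B_1(x))}&\le C\big(\phi^2+\W_p(\rho_N(0),\rho_0)\big).\label{eq:u}
\end{align}
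In case (b), $\eps$ and $R$ are deterministic, and the statement applies to all realizations outside an event of probability at most $C\eps^{10}$.
\end{thm}

Case (a) covers the setting of \cite{HS21}. It removes both logarithmic terms from \eqref{eq:HS}, admits $p=\infty$ and $q\ge3$, and uses no derivative of $\rho_0$. The condition $\phi\ge N^{-1/3}$ only discards the regime in which Einstein's correction is below the discretization error. Indeed, half of the mass of $\rho_0$ lies at distance at least $c(M)N^{-1/3}$ from the particles, so
\begin{equation}\label{eq:discr}
\W_1(\rho_N(0),\rho_0)\ge c(M)\,\eps .
\end{equation}
For $\phi\le N^{-1/3}$, this accuracy is already attained without viscosity correction \cite[Theorem 1.1]{HS21}.

In case (c) there is no upper bound on $N$ in terms of $\phi$. The hypotheses in (b) and (c) concern only the initial time, and they are satisfied by simple explicit configurations.

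\begin{prop}\label{pr:examples}
Let $\rho_0$ be a compactly supported Lipschitz probability density, and let
\[
X^0=\big\{\eps z:\ z\in\Z^3,\ \vartheta(z)<\rho_0(\eps z)/\|\rho_0\|_{L^\infty}\big\}.
\]
There is $M=M(\rho_0)$ such that the following holds for small $\eps$.
\begin{itemize}
\item[(i)] If the $\vartheta(z)$ are independent and uniform on $[0,1]$, then $X^0$ is locally mixing.
\item[(ii)] If $\vartheta(z)=\sum_{k\ge0}8^{-k-1}\big(z_1^{(k)}+2z_2^{(k)}+4z_3^{(k)}\big)$, where $n^{(k)}=\lfloor n/2^k\rfloor\bmod2$, then $X^0$ is locally ordered.
\end{itemize}
As $\eps\to0$, we have $N\eps^3\to\|\rho_0\|_{L^\infty}^{-1}$ and $\W_p(\rho_N(0),\rho_0)\to0$ for $p<\infty$, in probability in case (i).
\end{prop}

The rule in (ii) is the three-dimensional version of Bayer's ordered dithering \cite{Bay73}. For these data, every \emph{fixed} $\phi\le\delta$ and every $p<\infty$, we obtain
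\[
\limsup_{N\to\infty}\ \sup_{t\le T}\W_p(\rho_N(t),\rho_\eff(t))\le C\phi^2 .
\]

Our second theorem shows that the rate is optimal. It also shows that \eqref{eq:lip} fails for general separated data once $\phi\log N$ is large.

\begin{thm}\label{th:sharp}
Let $g\ne0$ and $\rho_0(x)=\prod_{i=1}^3(1-|x_i|)_+$. In each of the following cases there is a sequence of configurations with $\eps\to0$ that satisfies \eqref{H1} with a fixed $M$ and has the stated properties.
\begin{itemize}
\item[(i)] For $\phi=(\log N)^{-2}$: $\W_\infty(\rho_N(0),\rho_0)=o(\phi^2)$, and $\W_1(\rho_N(t_0),\rho_\eff(t_0))\ge c\phi^2$ for some fixed $t_0,c>0$.
\item[(ii)] For any $\phi=\phi(\eps)\to0$ with $\phi|\log\eps|\to\infty$: $\W_1(\rho_N(0),\rho_0)\to0$, and $\|\nabla u_N(0)\|_{L^\infty}\to\infty$.
\end{itemize}
\end{thm}

We do not decide whether \eqref{eq:W} alone remains true at fixed $\phi$ for all data satisfying \eqref{H1}, or for the independent data of Proposition \ref{pr:examples}(i).

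\subsection{Outline of the paper}

Section \ref{sec:outline} introduces a decomposition of the velocity and reduces Theorem \ref{th:main} to an a priori Lipschitz estimate, Theorem \ref{th:apriori}, together with a consistency and a stability estimate. Theorem \ref{th:apriori} is proved in Section \ref{sec:lip}. Section \ref{sec:main} contains the proofs of Theorems \ref{th:main} and \ref{th:sharp}, and Section \ref{sec:examples} that of Proposition \ref{pr:examples}.

\section{Outline of the proof of the main results}\label{sec:outline}

We write $u=u_N$. Unless stated otherwise, constants in $\ls$ and $O(\cdot)$ depend only on $M$ and $T$, and $\delta$ is small in terms of $M$ and $T$. The assumption $N^{-1/3}\le\phi\le\delta$ makes $\eps$ small and gives
\begin{equation}\label{eq:self}
(NR)^{-1}\ls\eps,\qquad (NR^2)^{-1}\ls\eps^{1/3}.
\end{equation}
For a ball $B$, let $\|h\|_B=(\fint_B|h|^2)^{1/2}$ and $\osc_Bh=\inf_c\|h-c\|_B$, where $c$ runs over constants.

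Let $\D=\{2^k\eps:k\ge0\}$, and let $\gamma_s$ be the uniform probability density on $Q_s$. We mollify with $\chi_s=\gamma_{s/2}*\gamma_{s/4}*\cdots$. This is a smooth even probability density supported in $B_s$, with $\chi_s=s^{-3}\chi_1(\cdot/s)$. Writing $h_s=h*\chi_s$, we have the exact relation
\begin{equation}\label{eq:semigroup}
h_{2s}=h_s*\gamma_s .
\end{equation}
We use Korn's inequality, the Bogovski\u\i\ operator, Stokes regularity and Calder\'on--Zygmund estimates in their standard forms; see \cite{Gal11,Ste93}.

\subsection{Decomposition of the fluid velocity}

Let $\Phi(x)=\frac1{8\pi}\big(\frac{\Id}{|x|}+\frac{x\otimes x}{|x|^3}\big)$, and define the kernel $J$ by $J*\sigma=\Phi*\dv\sigma$. For a field $v=\Phi*h$, we denote by $Dv$ the pair formed by $\nabla v$ and the pressure $\frac{x}{4\pi|x|^3}*h$.

Let $f_j$ be $g/N$ times the normalized surface measure of $\partial\B_j$, and let $w_j=\Phi*f_j$. By Stokes' explicit solution, $w_j$ is constant in $\B_j$, and
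\begin{equation}\label{eq:wj}
|w_j(x)|\le\frac{C|g|}{N(R+|x-X_j|)},\qquad |Dw_j(x)|\le\frac{C|g|}{N(R+|x-X_j|)^2}.
\end{equation}
The next lemma collects classical facts. Formula \eqref{eq:faxen} is Fax\'en's law for the stresslet.

\begin{lem}\label{le:decomp}
Let $\dmin\ge10R$. Then $u=\sum_j(w_j+v_j)$, where $v_j=J*\sigma_j$ for a matrix field $\sigma_j$ supported in $\overline{\B_j}$. With $U_j=u-w_j-v_j$ and an absolute constant $C_0$,
\begin{gather}
\|\sigma_j\|_{L^\infty}+\|Dv_j\|_{L^\infty}\le C_0\|eU_j\|_{L^\infty(B_{2R}(X_j))},\label{eq:single}\\
\Pi_j:=\int\sigma_j=\frac{5\phi}N\fint_{\B_j}eU_j .\label{eq:faxen}
\end{gather}
\end{lem}

\begin{proof}
The field $u-\sum_jw_j$ solves the homogeneous Stokes equations off the spheres. It is therefore a sum of single layers $v_j=\Phi*h_j$ with smooth densities $h_j$ on $\partial\B_j$. By \eqref{eq:micro}, each $h_j$ has zero resultant and zero torque. Hence $v_j$ minimizes $\|e\psi\|_{L^2}$ among the divergence-free fields with $e\psi=-eU_j$ in $\B_j$, and $\|\nabla v_j\|_{L^2}\le C\|eU_j\|_{L^2(\B_j)}$.

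Adding a multiple of the normal $n$ to $h_j$ does not change $v_j$, so we may assume that the pressure of $v_j$ has mean zero in $\B_j$. Rescale to $R=1$. Interior regularity for $U_j$ and regularity for the exterior Dirichlet problem bound $Dv_j$ on both sides of the sphere, and $h_j$ in $C^1$, by a multiple of $\|eU_j\|_{L^\infty(B_{2R}(X_j))}$.

Let $\zeta$ be harmonic in $\B_j$ with $\partial_n\zeta=-h_j$, and set $\sigma_j=\mathbf 1_{\B_j}\nabla\zeta$. Then $\dv\sigma_j=h_j$, and $\Pi_j$ is symmetric because the torque vanishes. Subtracting a multiple of $\mathbf 1_{\B_j}\Id$, which affects only the pressure, we make $\Pi_j$ trace-free. This proves \eqref{eq:single}.

For a trace-free symmetric matrix $E$, one has $\nabla J*(E\mathbf 1_{\B_j})=-E/5$ in $\B_j$. By duality, $\int_{\B_j}ev_j=-\Pi_j/5$, which is \eqref{eq:faxen}.
\end{proof}

We write $f,w,v,\sigma$ for the sums over $j$, and $Du=(\nabla u,p)=Dw+Dv$. Then
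\begin{equation}\label{eq:whole}
-\dv(2eu-p\Id+\sigma)=f\quad\text{in }\R^3 .
\end{equation}
The map $\sigma\mapsto D(J*\sigma)$ is a Calder\'on--Zygmund operator. Its kernel $\Gamma$ is homogeneous of degree $-3$ and has mean zero on spheres. Fix a smooth radial $\varphi\ge0$, supported in $\{\frac12<|x|<2\}$, with $\sum_{k\in\Z}\varphi(2^kx)=1$ for $x\ne0$. Set
\[
\Gamma_r=\varphi(\cdot/r)\,\Gamma,\qquad \Gamma^\eps=\sum_{r\in\D}\Gamma_r .
\]

\subsection{The a priori Lipschitz estimate}

Keep $\eps$ and $R$ fixed. A solution of \eqref{eq:micro}--\eqref{eq:ode} whose data $N,g,X^0$ satisfy \eqref{H1} is called \emph{admissible on} $[0,t_*]\subset[0,T]$ if
\[
\cN(t):=\|Du(t)\|_{L^\infty}+\|\sigma(t)\|_{L^\infty}\le\Lambda\qquad\text{for }t\le t_* .
\]
The constant $\Lambda$ is chosen below. Put $\kappa=e^{\Lambda T}$.

For an admissible solution, the flow $Y_t$ of $u$ preserves Lebesgue measure, is $\kappa$-bi-Lipschitz, and moves each particle rigidly. In particular $\dmin\ge\eps/\kappa\ge10R$, and
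\begin{equation}\label{eq:mass}
\int_{B_r(x)}|\sigma|\ls\phi\min\{r^3,1\}\qquad\text{for }r\ge\eps .
\end{equation}
The cells $\mathcal C_j=Y_t(B_{\eps/2}(X_j^0))$ are disjoint and contained in $B_{\kappa\eps/2}(X_j)$. The density $\bar\rho=\frac1N\sum_j|\mathcal C_j|^{-1}\mathbf 1_{\mathcal C_j}$ is transported by $u$ and satisfies
\begin{equation}\label{eq:rhobar}
\bar\rho\le2M,\qquad \W_\infty(\bar\rho,\rho_N)\ls\eps .
\end{equation}
If $X_i$ is a center closest to $x$, then
\begin{equation}\label{eq:far}
\sum_{j\ne i}|Dw_j(x)|\le C_1+O(\eps),\qquad \sum_{j\ne i}Dv_j(x)=\Gamma^\eps*\sigma(x)+O(\phi),
\end{equation}
where $C_1$ depends only on $M$, and not on $\Lambda$. Indeed, the boundedly many particles within distance $2\kappa\eps$ of $x$ account for the error terms. For the others, $Dv_j(x)=\Gamma^\eps*\sigma_j(x)$, and $|Dw_j(x)|\le C|g|\int_{\mathcal C_j}|x-y|^{-2}\bar\rho\dd y$ with an absolute constant $C$.

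We now fix $\Lambda=2(1+2C_0)(C_1+1)+2$.

\begin{thm}\label{th:apriori}
Under the assumptions of Theorem \ref{th:main}, suppose that the solution is admissible on $[0,t_*]$, where $0\le t_*\le T$. Then $\cN\le\Lambda/2$ on $[0,t_*]$. In case (b), the exceptional event depends neither on $t_*$ nor on $g$.
\end{thm}

In view of \eqref{eq:far}, we have to bound $\sum_{r\in\D}\Gamma_r*\sigma$. Each term is $O(\phi)$, and about $\log N$ terms matter. Since $\Gamma_r$ has mean zero, we gain if the local averages of $\sigma$ are almost constant on the scale $r$. We show that such an average is determined, up to a small error, by the initial pattern near the corresponding material point and by the history of the velocity gradient around it. Conditions \eqref{S1} and \eqref{S2} can then be used at positive times, and they yield a decay of oscillation from scale to scale.

Deriving Lipschitz bounds by such an iteration is the strategy of large-scale regularity in homogenization \cite{AL87,AS16,DG21}. The additional difficulty here is that the microstructure is itself an unknown.

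\subsection{From the Lipschitz estimate to the effective evolution}

For a probability density $\rho\le2M$, define
\[
w[\rho]=\Phi*(\rho g),\qquad V[\rho]=w[\rho]+5\phi\,J*(\rho\,ew[\rho]).
\]
Both velocities are given by this explicit map, up to the desired error.

\begin{prop}\label{pr:cons}
Admissible solutions satisfy $\|u-V[\bar\rho]\|_{L^\infty}\ls\phi^2+\eps$. Solutions of \eqref{eq:eff} satisfy $\|u_\eff-V[\rho_\eff]\|_{L^\infty}\ls\phi^2$.
\end{prop}

The map $V$ is stable without logarithmic loss if an error $\phi^2$ is allowed.

\begin{prop}\label{pr:stab}
Let $\pi$ be a coupling of probability densities $\rho,\rho'\le2M$. Let $d(x,x')=|x-x'|$ and
\[
\K h(x,x')=\int\big(|x-y|^{-2}+|x'-y'|^{-2}\big)h(y,y')\dd\pi(y,y').
\]
Then $\K$ is bounded on $L^p(\pi)$, uniformly in $p\in[1,\infty]$, and for all $x,x'$
\[
|V[\rho](x)-V[\rho'](x')|\ls\phi^2+(d+\K d+\K^2d)(x,x').
\]
\end{prop}

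Theorem \ref{th:main} then follows by transporting a coupling along the two flows, as in \cite{Hau09,HS21}.

\section{Proof of Theorem \ref{th:apriori}}\label{sec:lip}

\subsection{Energy estimates for two configurations}

We first construct rigid test functions. Corrections of this kind are standard in the homogenization of suspensions; see for example \cite{DG21}.

\begin{lem}\label{le:test}
Let $\dmin\ge10R$ and $\xi\in\dot H^1(\R^3)$. There is a rigid divergence-free field $\psi$ with
\[
\|\nabla(\psi-\xi)\|_{L^2}\le C\big(\|\dv\xi\|_{L^2}+\|e\xi\|_{L^2(\cup_j\B_j)}\big),
\]
where $C$ is absolute. If $\xi\in H^1_0(B_a(x))$, one can take $\psi\in H^1_0(B_{a+3R}(x))$.
\end{lem}

\begin{proof}
Remove the divergence by the Leray projection or, in the local case, by the Bogovski\u\i\ operator of $B_a(x)$. Call the result $\xi_1$. By Korn's inequality, $\xi_1$ differs in $\B_j$ from a rigid motion by a field whose scale-invariant $H^1$ norm is at most $C\|e\xi_1\|_{L^2(\B_j)}$. This field has zero flux through $\partial\B_j$. It thus has a divergence-free extension in $H^1_0(B_{2R}(X_j))$ with the same bound. Subtract these extensions from $\xi_1$.
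\end{proof}

We compare two velocities after a change of variables that matches the particles. As in Lagrangian uniqueness proofs for inhomogeneous fluids \cite{DM12}, this avoids any loss of derivatives.

Consider two admissible solutions, each at some fixed time, and mark the second by primes. Let $\mathcal O\subset\R^3$ be open, and let $Z$ be a measure-preserving $\kappa^2$-bi-Lipschitz map of $\R^3$. Suppose that $Z$ maps each particle $\B_j$ meeting $\mathcal O$ rigidly onto a particle $\B_j'$, and that all primed particles meeting $Z(\mathcal O)$ arise in this way. Let $\tilde w$ be the sum of the fields $w_j$ over the particles meeting $\mathcal O$, with $g/N$ replaced by $g/N-g'/N'$. Set
\[
z=u-u'\circ Z,\qquad \theta=|\nabla Z-\Id|\,\big(|Du'|+|\sigma'|\big)\circ Z+|D\tilde w| .
\]

\begin{lem}\label{le:energy}
If $\mathcal O=\R^3$, then $\|\nabla z\|_{L^2}\ls\|\theta\|_{L^2}$. For concentric balls $B_a\subset B_b\subset\mathcal O$ with $b-a\ge6R$ and any $c\in\R^3$,
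\begin{equation}\label{eq:cacc}
\|\nabla z\|_{L^2(B_a)}\le\tfrac18\|\nabla z\|_{L^2(B_b)}+C\Big(\|\theta\|_{L^2(B_b)}+\frac{\|z-c\|_{L^2(B_b)}}{b-a}\Big).
\end{equation}
If $B_{2R}(X_j)\subset\mathcal O$, then
\begin{equation}\label{eq:Pi}
|\Pi_j-\Pi_j'|\ls\int_{B_{2R}(X_j)}\big(|\nabla z|+\theta\big).
\end{equation}
\end{lem}

\begin{proof}
By the chain rule, $\nabla z=\nabla u-(\nabla u')\circ Z+O(\theta)$. Hence $|\dv z|\ls\theta$, and $|ez|\ls\theta$ in the particles meeting $\mathcal O$.

Let $\psi\in H^1_0(\mathcal O)$ be divergence-free. Test \eqref{eq:whole} with $\psi$ and its primed version with $\psi\circ Z^{-1}$, change variables, and subtract. Since $Z$ preserves the surface measure of the spheres, the difference of the forces is the force that generates $\tilde w$. We obtain
\begin{equation}\label{eq:diff}
\Big|\int(2ez+\sigma-\sigma'\circ Z):\nabla\psi\Big|\ls\int\theta\,|\nabla\psi| .
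\end{equation}
For $\mathcal O=\R^3$, this extends to $\dot H^1$ by density.

Given a trace-free symmetric $E$, choose $\psi$ supported in $B_{2R}(X_j)$, equal to $E(x-X_j)$ in $\B_j$, and with $|\nabla\psi|\le C|E|$. This gives \eqref{eq:Pi}.

If $\psi$ is rigid, the terms with $\sigma$ and $\sigma'$ drop out of \eqref{eq:diff}, because $\Pi_j$ and $\Pi_j'$ are symmetric. For $\mathcal O=\R^3$, Lemma \ref{le:test} with $\xi=z$ gives $\|ez\|_{L^2}^2\ls\|\theta\|_{L^2}(\|\nabla z\|_{L^2}+\|\theta\|_{L^2})$. Korn's inequality yields the first claim.

For \eqref{eq:cacc}, let $\eta$ be a cutoff between $B_a$ and $B_{(a+b)/2}$, and apply Lemma \ref{le:test} to $\xi=\eta^2(z-c)$. If $G$ denotes the bracket in \eqref{eq:cacc}, then $\|\nabla\psi-\eta^2\nabla z\|_{L^2}\ls G$. Thus \eqref{eq:diff} gives
\[
\|\eta\,ez\|_{L^2}^2\ls G\big(\|\nabla z\|_{L^2(B_b)}+G\big).
\]
Korn's inequality for $\eta(z-c)$ and Young's inequality finish the proof.
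\end{proof}

A first consequence is regularity in time. An admissible solution satisfies $\|Du\|_{L^2}+\|\sigma\|_{L^2}\ls1$. For $\sigma$ and $Dv$, this follows from \eqref{eq:mass}. The field $Dw$ is bounded in $L^1+L^2$ by \eqref{eq:wj}, and in $L^\infty$ by \eqref{eq:self} and \eqref{eq:far}.

Compare the solution with itself at times $t$ and $t'$, using $Z=Y_{t'}\circ Y_t^{-1}$ and $\mathcal O=\R^3$. Then $\tilde w=0$ and $\|\theta\|_{L^2}\ls|t-t'|$, so
\begin{equation}\label{eq:time}
\|\nabla u(t)\circ Y_t-\nabla u(t')\circ Y_{t'}\|_{L^2}\ls|t-t'|,\qquad |\Pi_j(t)-\Pi_j(t')|\ls R^{3/2}|t-t'| .
\end{equation}

\subsection{The averaged stresslets depend locally on the initial pattern}

For $s\in\D$, define the Lagrangian average of the stresslets by
\[
m_s(t,y)=\sum_j\chi_s(y-X_j^0)\,\Pi_j(t).
\]
It satisfies $|m_s|\ls\phi$ and \eqref{eq:semigroup}.

Fix $S\in\D$ with $S\le\eps^{2/3}$, and put $K=5\kappa^3S/\eps$. Fix also $t\le T$ and a continuous map $A:[0,T]\to\R^{3\times3}$ with $|A|\le\Lambda$. For a solution admissible on $[0,t]$, we measure the distance to the linear flow $x\mapsto A(\tau)x$ near the material point $y$ by
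\[
E(\tau,y)=\frac1S\osc_{B_{K\eps}(y)}\big(u(\tau)\circ Y_\tau-A(\tau)Y_\tau\big),\qquad
\bar E(y)=E(t,y)+\int_0^tE(\tau,y)\dd\tau .
\]

\begin{lem}\label{le:local}
There is a matrix $\Psi=\Psi_{S,t,A}$ of observables of range $K$, depending otherwise only on $\eps,R,M,T$, such that every solution admissible on $[0,t]$ satisfies
\begin{equation}\label{eq:local}
|m_S(t,y)-\Psi(P_y)|\ls\phi^{1/2}\Big(\bar E(y)+\frac\eps S\Big)\qquad\text{for all }y\in\R^3 .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: comparison of two solutions.} Consider two solutions, admissible on $[0,t]$, whose initial configurations agree in $B_{K\eps}$. We claim that
\begin{equation}\label{eq:two}
|m_S(t,0)-m_S'(t,0)|\le C_2\phi^{1/2}\Theta,\qquad \Theta:=\bar E(0)+\bar E'(0)+\eps/S .
\end{equation}
We use Lemma \ref{le:energy} at each time $\tau\le t$, with $Z=Y_\tau'\circ Y_\tau^{-1}$ and $\mathcal O=Y_\tau(B_{4\kappa^3S})$. Write $Ih(\tau)=\int_0^\tau h$.

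By \eqref{eq:self} and \eqref{eq:wj}, $|D\tilde w|\ls S+\eps^{1/3}\ls\eps/S$. Since $z\circ Y=\partial_\tau(Y-Y')$, we have $|\nabla Y-\nabla Y'|\ls I(|\nabla z|\circ Y)$. Therefore
\begin{equation}\label{eq:theta}
\theta\circ Y\ls I(|\nabla z|\circ Y)+\eps/S .
\end{equation}
Moreover,
\[
\partial_\tau(Y-Y')=A(Y-Y')+(u\circ Y-AY)-(u'\circ Y'-AY').
\]
Gronwall's lemma for the seminorm $\osc_{B_{K\eps}}$ gives
\begin{equation}\label{eq:low}
\osc_{B_{K\eps}}(z\circ Y)\ls S\,(1+I)\big(E(\cdot,0)+E'(\cdot,0)\big).
\end{equation}

Let $a_0=2\kappa S$. For $a\in[a_0,2a_0]$, let $\mathcal U_\tau(a)\subset\mathcal O$ be the ball with center $Y_\tau(0)$ and radius $ae^{\Lambda(t-\tau)}$, and put $F(\tau,a)=\|\nabla z(\tau)\|_{L^2(\mathcal U_\tau(a))}$. Backward trajectories starting in $\mathcal U_\tau(a)$ stay in these balls. So \eqref{eq:theta} gives
\begin{equation}\label{eq:theta2}
\|\theta(\tau)\|_{L^2(\mathcal U_\tau(a))}\ls IF(\cdot,a)(\tau)+S^{3/2}\eps/S .
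\end{equation}
The probability measure $\nu=e^{-\lambda t}\delta_t+\lambda e^{-\lambda\tau}\mathbf 1_{[0,t]}\dd\tau$ satisfies $\int Ih\dd\nu\le\lambda^{-1}\int h\dd\nu$ for $h\ge0$. Insert \eqref{eq:low} and \eqref{eq:theta2} in \eqref{eq:cacc}, integrate against $\nu$, and choose $\lambda=\lambda(M,T)$ large. For $\bar F(a)=\int F(\cdot,a)\dd\nu$, we find
\[
\bar F(a)\le\tfrac14\bar F(b)+\frac{CS^{5/2}\Theta}{b-a}\qquad\text{if }a_0\le a\le b-6R,\quad b\le2a_0 .
\]
Iterate this along $a_k=(2-2^{-k})a_0$ as long as $a_{k+1}-a_k\ge6R$, and use $\bar F\ls S^{3/2}$ at the last step. The result is
\[
\bar F(a_0)\ls S^{3/2}\big(\Theta+(R/S)^2\big)\ls S^{3/2}\Theta .
\]
Together with \eqref{eq:theta2}, this bounds $|\nabla z(t)|+\theta(t)$ in $L^2(\mathcal U_t(a_0))$ by $CS^{3/2}\Theta$.

Only particles with $|X_j^0|\le S$ contribute to \eqref{eq:two}. Their balls $B_{2R}(X_j(t))$ are disjoint, lie in $\mathcal U_t(a_0)$, and have total volume $O(\phi S^3)$. Hence \eqref{eq:Pi} and the Cauchy--Schwarz inequality give \eqref{eq:two}.

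\emph{Step 2: definition of $\Psi$.} In the manner of McShane's extension formula, we set, for each matrix entry,
\[
\Psi(P)=\min\Big\{1,\ \inf\big(m_S'(t,0)+C_2\phi^{1/2}\bar E'(0)\big)\Big\}.
\]
The infimum is taken over all solutions admissible on $[0,t]$, with any $N'$ and $g'$, such that $P_0'\cap B_K=P\cap B_K$. As $|m_S'|\ls\phi$, the values lie in $[-1,1]$.

The function $\Psi$ is Borel. Indeed, for fixed $N'$ the admissible data form a closed subset of a Euclidean space, on which the quantity to be minimized is continuous. If we also fix the number of points in $B_K$, the strict sublevel sets of the infimum are thus projections of $\sigma$-compact sets.

Any admissible solution, translated by $-y$, competes in the definition of $\Psi(P_y)$. This gives the upper bound on $\Psi(P_y)$ in \eqref{eq:local}. The lower bound follows from \eqref{eq:two}.
\end{proof}

\subsection{Decay of oscillation}

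Set $L=1/\eps$ in case (a), $L=|\log\eps|^2$ in case (b), and $L=2$ in case (c). In all three cases $\phi\log L\ls\delta$. Define
\[
\omega(r)=r^{1/48}+(L\eps/r)^{1/192},\qquad \Omega(s,r)=(\eps/s)^{1/4}+\omega(r).
\]
All sums over scales below run over $\D$. We will use that
\begin{equation}\label{eq:weights}
\Omega(s,\lambda r)\le\lambda^{1/48}\,\Omega(s,r)\quad(\lambda\ge1),\qquad \sum_{s\le S}\frac sS\,\Omega(s,r)\ls\Omega(S,r).
\end{equation}

\begin{prop}\label{pr:osc}
Under the assumptions of Theorem \ref{th:apriori}, we have $\osc_{B_r(x)}\sigma_s(t)\ls\Omega(s,r)$ for all $t\le t_*$, $x\in\R^3$, $s\in\D$ and $r\ge s$.
\end{prop}

\begin{proof}
Let $\A\ge1$ be the smallest number such that
\[
\osc_{B_r(y)}m_s(t)\le\A\,\Omega(s,r)\qquad\text{for all }t\le t_*,\ y\in\R^3,\ s\in\D,\ r\ge s .
\]
It is finite, since $\Omega\ge\eps^{1/48}$. Steps 1 and 2 derive consequences of this bound. Steps 3 and 4 use them to show that $\A\ls1$.

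\emph{Step 1: Eulerian averages.} We claim that, for $S\in\D$ and $r\ge S$,
\begin{equation}\label{eq:euler}
\osc_{B_r(x)}\sigma_S+\osc_{B_r(x)}\nabla u_S\ls\A\,\Omega(S,r).
\end{equation}
For $y\in\R^3$, the function $\zeta=\chi_S(Y_t(y)-Y_t(\cdot))$ has integral one and is supported in $B_{\kappa S}(y)$, with $|\nabla\zeta|\ls S^{-4}$. For arbitrary constants $c_s$, \eqref{eq:semigroup} gives
\begin{align*}
\sigma_S(Y_t(y))&=\int\zeta\,m_\eps+O(\eps/S)\\
&=c_S+\int\zeta\,(m_S-c_S)+\sum_{s<S}\int(\zeta-\gamma_s*\zeta)(m_s-c_s)+O(\eps/S).
\end{align*}
Consequently,
\[
|\sigma_S(Y_t(y))-c_S|\ls\frac\eps S+\sum_{s\le S}\frac sS\,\|m_s-c_s\|_{B_{2\kappa S}(y)} .
\]
Let $c_s$ be the mean of $m_s$ on $B_{3\kappa r}(Y_t^{-1}(x))$, and take the quadratic mean over $y\in Y_t^{-1}(B_r(x))$. By \eqref{eq:weights}, this proves the bound for $\sigma_S$.

The usual splitting of a Calder\'on--Zygmund operator into near and far parts gives
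\[
\osc_{B_r(x)}\nabla v_S\ls\sum_{k\ge1}2^{-k}\osc_{B_{2^kr}(x)}\sigma_S\ls\A\,\Omega(S,r).
\]
Finally, $f_S$ is bounded in $L^1\cap L^\infty$. So $\nabla w_S$ is bounded in $C^{1/2}$, and its oscillation is $O(\min\{1,r^{1/2}\})$. This proves \eqref{eq:euler}.

\emph{Step 2: approximation by finitely many linear flows.} Let $r\in\D\cap[L\eps,\frac14]$ and $y_0\in\R^3$. Let $\hat r$ be the smallest element of $\D$ with $\hat r\ge\max\{r,(\eps/r)^{1/4}\}$, and put
\[
A^*(\tau)=\nabla u_{\hat r}(\tau,Y_\tau(y_0))=\int\chi_{\hat r}\big(Y_\tau(y_0)-Y_\tau(y)\big)\nabla u(\tau,Y_\tau(y))\dd y .
\]
We extend $A^*$ as a constant for $\tau\ge t_*$. The time derivative of the kernel is bounded in $L^1$. Thus \eqref{eq:time} shows that $A^*$ has Lipschitz constant at most $C\hat r^{-3/2}\le C(r/\eps)^{3/8}$. Also $|A^*|\le\Lambda$.

Discretizing time and values, we see that the set of all functions with these two bounds contains a deterministic $(\eps/r)^{1/4}$-net $\mathcal F_r$ for the uniform norm with
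\begin{equation}\label{eq:entropy}
\log\#\mathcal F_r\ls(r/\eps)^{3/4}.
\end{equation}
Choose $A\in\mathcal F_r$ with $|A-A^*|\le(\eps/r)^{1/4}\le\omega(r)$.

For $s<r'$ in $\D$, the value $\nabla u_{r'}(x)$ is an average of $\nabla u_s$ against a probability density that is supported in $B_{r'}(x)$ and bounded by $8(r')^{-3}$. So \eqref{eq:euler} gives
\[
|\nabla u_{2r'}(x)-\nabla u_{r'}(x)|\ls\osc_{B_{2r'}(x)}\nabla u_{r'/2}\ls\A\,\omega(r')\qquad\text{for }r'\ge r .
\]
By the choice of $\hat r$, we have $\sum_{r\le r'\le\hat r}\omega(r')\ls\omega(r)$. Hence $|\nabla u_r(\tau,Y_\tau(y_0))-A(\tau)|\ls\A\,\omega(r)$. Using \eqref{eq:euler} once more, we get for any fixed $C\ge1$
\begin{equation}\label{eq:A}
\|\nabla u_s(\tau)-A(\tau)\|_{B_{Cr}(Y_\tau(y_0))}\ls\A\,\Omega(s,r)\qquad\text{for }s<r,\ \tau\le t_* .
\end{equation}

Now let $S<r$ and $\hat u(x)=u(\tau,x)-A(\tau)x$. Decompose
\[
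\hat u=(\hat u-\hat u_\eps)+\sum_{s<S}(\hat u_s-\gamma_s*\hat u_s)+\hat u_S .
\]
The first term is $O(\eps)$. Poincar\'e's inequality for the other terms gives
\[
E(\tau,y)\ls\frac\eps S+\sum_{s\le S}\frac sS\,\|\nabla u_s(\tau)-A(\tau)\|_{B_{CS}(Y_\tau(y))}.
\]
We take the quadratic mean in $y$ and use \eqref{eq:A} and \eqref{eq:weights}. For $S\le\eps^{2/3}$, $t\le t_*$ and $\Psi=\Psi_{S,t,A}$, Lemma \ref{le:local} then yields
\begin{equation}\label{eq:approx}
\|m_S(t,\cdot)-\Psi(P_\cdot)\|_{B_{8r}(y_0)}\ls\phi^{1/2}\A\,\Omega(S,r).
\end{equation}

\emph{Step 3: the exceptional event.} Let $H\ge20\kappa^3$ be a power of two, to be fixed in terms of $M$ and $T$. We will use \eqref{S2} on $B_{4r}(y_0)$ for the entries of $\Psi_{S,t,A}$ and of $\Psi_{S,t,A}^{HS/\eps}$, and for their squares. The parameters range over
\[
r\in\D\cap[L\eps,\tfrac14],\quad y_0\in\eps\Z^3,\quad S\in\D\cap[\eps,\eps^{2/3}],\quad t\in\eps^3\Z\cap[0,T],\quad A\in\mathcal F_r .
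\]
In case (a) there is no such $r$. In case (c) all these inequalities hold by assumption. In case (b) we need only $|y_0|\le2/\eps$, because $m_s$ vanishes on the other balls considered below. By \eqref{eq:entropy}, the probability that one of the inequalities fails is at most
\[
C\eps^{-10}\sum_{r\ge L\eps}\exp\big(C(r/\eps)^{3/4}-4r/\eps\big)\ls\eps^{10}.
\]
We discard this event, which depends neither on $g$ nor on $t_*$.

\emph{Step 4: contraction.} In this step the implicit constants are independent of $H$. We claim that
\begin{equation}\label{eq:contract}
\osc_{B_r(y)}m_s(t)\ls\Big((H^{-1/4}+\phi^{1/2}H^{1/4})\A+H^{3/2}\Big)\Omega(s,r)
\end{equation}
for all parameters in the definition of $\A$. We may assume that $r\in\D$. If $r<L\eps$, $r>\frac14$ or $s<2H\eps$, then $\Omega(s,r)\gtrsim H^{-1/4}$, and \eqref{eq:contract} follows from $|m_s|\ls1$. Otherwise we may also assume that $t\in\eps^3\Z$. Indeed, by \eqref{eq:time}, rounding $t$ down changes $m_s$ by $O(\eps^{3/2})$.

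Put $\varrho=r+\eps/r\in[\eps^{1/2},1]$. Let $S\in\D$ be maximal with $2HS\le s$ and $S\le\eps\varrho^{-1/12}$. Then $S\le\eps^{2/3}$, and
\begin{equation}\label{eq:choice}
\Omega(S,r)\ls H^{1/4}\Omega(s,r),\qquad (S/\eps)^{3/2}\varrho^{1/4}\le\varrho^{1/8}\ls\omega(r).
\end{equation}
Let $y_0\in\eps\Z^3$ be closest to $y$, and let $B=B_{4r}(y_0)$. Take $\Psi$ as in \eqref{eq:approx}, and argue entry by entry. With $\ell=HS/\eps\ge4K$, the observable $\Psi^\ell$ has range $2\ell$, and $\Psi^\ell(P_\cdot)=\gamma_{HS}*\Psi(P_\cdot)$.

By \eqref{S2}, the squared oscillations of $\Psi(P_\cdot)$ and $\Psi^\ell(P_\cdot)$ on $B$ differ from $\Var_{y_0}\Psi$ and $\Var_{y_0}\Psi^\ell$ by $O(\ell^3\varrho^{1/2})$. Hence \eqref{S1} gives
\[
\osc_B\big(\gamma_{HS}*\Psi(P_\cdot)\big)\ls H^{-1/2}\osc_B\Psi(P_\cdot)+\ell^{3/2}\varrho^{1/4}.
\]
We replace $\Psi(P_\cdot)$ by $m_S$ on both sides, using \eqref{eq:approx}, and obtain
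\[
\osc_B(\gamma_{HS}*m_S)\ls(H^{-1/2}+\phi^{1/2})\A\,\Omega(S,r)+\ell^{3/2}\varrho^{1/4}.
\]
By \eqref{eq:semigroup}, $m_s$ is the convolution of $\gamma_{HS}*m_S$ with a probability measure supported in $B_s$. Therefore $\osc_{B_r(y)}m_s\ls\osc_B(\gamma_{HS}*m_S)$, and \eqref{eq:contract} follows from \eqref{eq:choice}.

By the minimality of $\A$, we conclude that
\[
\A\le C(H^{-1/4}+\phi^{1/2}H^{1/4})\A+CH^{3/2}.
\]
Choosing first $H$ large and then $\delta$ small gives $\A\ls1$. The proposition now follows from \eqref{eq:euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:apriori}]
By \eqref{eq:mass}, $|\Gamma_r*\sigma|\ls\phi\min\{1,r^{-3}\}$. For a second bound, choose $s\in\D$ with $s\le r$ comparable to $(\eps r)^{1/2}$. Since $\Gamma_r$ has mean zero, Proposition \ref{pr:osc} gives
\[
|\Gamma_r*\sigma(x)|\ls\frac sr+\osc_{B_{2r}(x)}\sigma_s\ls\omega(r).
\]
We use the geometric mean of the two bounds for $L\eps\le r\le1$, and the first bound for all other $r$. This yields
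\[
\|\Gamma^\eps*\sigma\|_{L^\infty}\ls\phi\log L+\phi^{1/2}\sum_{L\eps\le r\le1}\omega(r)^{1/2}+\phi\ls\delta^{1/2}.
\]
For small $\delta$, \eqref{eq:far} now shows that $|DU_i(x)|\le C_1+1$ whenever $X_i$ is a center closest to $x$. By \eqref{eq:single}, \eqref{eq:wj} and \eqref{eq:self},
\[
\cN\le(1+2C_0)(C_1+1)+O(\eps^{1/3})\le\Lambda/2 .\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Proof of Theorem \ref{th:main}}

We will use that $|\cdot|^{-\alpha}*\rho\ls_\alpha1$ for $0<\alpha<3$ and every probability density $\rho\le2M$. By H\"older's inequality, this implies
\begin{equation}\label{eq:holder}
\|J*(\rho h)\|_{L^\infty}\ls\Big(\int|h|^4\rho\Big)^{1/4}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{pr:cons}]
Write \eqref{eq:faxen} as
\begin{equation}\label{eq:bbeta}
\Pi_j=\frac{5\phi}N(b_j+\beta_j),\qquad b_j=\fint_{\B_j}\sum_{k\ne j}ew_k,\qquad \beta_j=\fint_{\B_j}\sum_{k\ne j}ev_k .
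\end{equation}
By \eqref{eq:mass}, the function $\Gamma^\eps*\sigma$ has Lipschitz constant $O(\phi/\eps)$. So \eqref{eq:far} gives $|\beta_j|\ls\phi+|\Gamma^\eps*\sigma_\eps|$ on $\mathcal C_j$. Since $\|\sigma_\eps\|_{L^4}\ls\phi$, the Calder\'on--Zygmund inequality yields
\begin{equation}\label{eq:beta}
\frac1N\sum_j|\beta_j|^4\ls\phi^4 .
\end{equation}

Next we replace each particle by its cell. If $|x-X_j|\ge2\kappa\eps$ and $y\in\mathcal C_j$, then
\begin{gather*}
|Nw_j(x)-\Phi(x-y)g|\ls\eps|x-y|^{-2},\\
|N\nabla w_j(x)-\nabla\Phi(x-y)g|+\frac N\phi|v_j(x)-J(x-y)\Pi_j|\ls\eps^{1/2}|x-y|^{-5/2}.
\end{gather*}
The boundedly many remaining particles, and their cells, contribute $O(\eps)$ to each of the quantities below. Let $b$ and $\beta$ be equal to $b_j$ and $\beta_j$ on $\mathcal C_j$. Since $ew[\bar\rho]$ is bounded in $C^{1/2}$, we obtain
\begin{equation}\label{eq:riemann}
\begin{gathered}
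w=w[\bar\rho]+O(\eps),\qquad b=ew[\bar\rho]+O(\eps^{1/2})\quad\text{on the cells},\\
v=5\phi\,J*\big(\bar\rho\,(b+\beta)\big)+O(\eps+\phi\eps^{1/2}).
\end{gathered}
\end{equation}
The first claim follows from \eqref{eq:holder}, \eqref{eq:beta} and $\phi\eps^{1/2}\le\phi^2+\eps$.

For the second claim, note that $u_\eff=w[\rho_\eff]+5\phi\,J*(\rho_\eff\,eu_\eff)$. A Neumann series in $L^2\cap L^4$ gives $\|\nabla(u_\eff-w[\rho_\eff])\|_{L^4}\ls\phi$. We conclude again by \eqref{eq:holder}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:stab}]
The kernel of $\K$ is symmetric and $\K1\ls1$. Boundedness on $L^p(\pi)$ follows from Schur's test.

Suppose that a kernel $k$ satisfies $|k(x)|+|x||\nabla k(x)|\ls|x|^{-1}$. Then $|k(a)-k(a')|\ls|a-a'|(|a|^{-2}+|a'|^{-2})$, and so
\begin{equation}\label{eq:k}
\int|k(x-y)-k(x'-y')|\dd\pi(y,y')\ls(d+\K d)(x,x').
\end{equation}
With $k=\Phi$, this handles the term $w[\rho]$.

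The second term of $V[\rho]$ contains two kernels of degree $-2$, namely $J$ and $e(\Phi g)$. Multiply both by a smooth cutoff that vanishes on $B_{\phi/2}$ and equals one outside $B_\phi$, and call the results $k_1$ and $k_2$. Each kernel changes by $O(\phi)$ in $L^1$, so $V[\rho]$ changes by $O(\phi^2)$ in $L^\infty$. The kernels $\phi k_1$ and $\phi k_2$ satisfy the hypothesis of \eqref{eq:k}.

The functions $h=k_2*\rho$ and $h'=k_2*\rho'$ are bounded, and $\phi|h(y)-h'(y')|\ls(d+\K d)(y,y')$. Therefore
\begin{align*}
\phi\,|k_1*(\rho h)(x)-k_1*(\rho'h')(x')|
&\ls\int\Big(\phi|k_1(x-y)-k_1(x'-y')|+\frac{\phi|h(y)-h'(y')|}{|x'-y'|^2}\Big)\dd\pi\\
&\ls(d+\K d+\K^2d)(x,x').\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first show that $\cN(0)\le\Lambda$. If not, replace $g$ by $\Lambda g/\cN(0)$. By linearity, the new solution is admissible at time $0$ with $\cN(0)=\Lambda$. This contradicts Theorem \ref{th:apriori} with $t_*=0$.

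As long as the solution is admissible, the particles stay separated. Hence the solution can be continued, and $\cN$ is continuous in time by Stokes regularity. Theorem \ref{th:apriori} therefore shows that the solution is admissible on $[0,T]$. This gives \eqref{eq:lip}.

Let $\pi_0$ be a $\W_p$-optimal coupling of $\bar\rho(0)$ and $\rho_0$. Let $\pi_t$ be its image under $Y_t$ and the flow of \eqref{eq:eff}, and set $\Delta(t)=\|d\|_{L^p(\pi_t)}$. By Propositions \ref{pr:cons} and \ref{pr:stab} and by \eqref{eq:self},
\[
\Delta(t)\le\Delta(0)+C\int_0^t\big(\Delta(\tau)+\phi^2+\eps\big)\dd\tau .
\]
Gronwall's lemma, \eqref{eq:rhobar} and \eqref{eq:discr} give $\Delta(t)\ls t\phi^2+\W_p(\rho_N(0),\rho_0)$, and hence \eqref{eq:W}.

For \eqref{eq:u}, apply the two propositions with $x'=x$:
\[
|u-u_\eff|\ls\phi^2+\eps+|\cdot|^{-2}*(h_1+h_2).
\]
Here $h_1$ and $h_2$ are the marginals of the measure $(d+\K d)\pi_t$. By Jensen's inequality, they are bounded by $C\Delta(t)$ in $L^1\cap L^p$. The kernel $|x|^{-2}$ is bounded outside $B_1$ and belongs to $L^m(B_1)$ for all $m<\frac32$. Young's inequality gives \eqref{eq:u}. In this last step, and only here, $C$ also depends on $p$ and $q$.
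\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}}

For trace-free symmetric $E$, we have $J(x)E=-\frac3{8\pi}(x\cdot Ex)\,x/|x|^5$. The strain $\LL(x)E$ of this field satisfies, for trace-free symmetric $E'$,
\[
E':\LL(x)E=\frac3{8\pi}\Big(\frac{5(x\cdot Ex)(x\cdot E'x)}{|x|^7}-\frac{2\,Ex\cdot E'x}{|x|^5}\Big).
\]
Thus $\LL(x)$ is symmetric and even in $x$. If $\nu$ is a unit eigenvector of $E$ for an eigenvalue of maximal modulus, then
\begin{equation}\label{eq:positive}
E:\LL(\nu)E\ge\frac3{8\pi}|E|^2 .
\end{equation}
Let $b^0=ew[\rho_0]$. This continuous field does not vanish identically on $(-1,1)^3$. Otherwise $\rho_0g$ would be a gradient there, whereas $\nabla\rho_0\times g\not\equiv0$.

\begin{proof}[Proof of (i)]
We arrange the particles in pairs and follow the center of mass. Let $q_i$, $1\le i\le n$, be the $\frac{i-1/2}n$-quantiles of the density $(1-|x|)_+$. The points $Z_k=(q_{k_1},q_{k_2},q_{k_3})$ are $\frac1n$-separated, and their empirical measure is within $O(n^{-1/2})$ of $\rho_0$ in $\W_\infty$.

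Let $\nu_k$ be a direction as in \eqref{eq:positive} for $E=b^0(Z_k)$. For a parameter $\eta\in(0,\frac1{10})$, put $\eps=\eta/n$, and place $N=2n^3$ particles at $Z_k\pm\frac\eps2\nu_k$. Then $\W_\infty(\rho_N(0),\rho_0)=o(\phi^2)$. For large $n$, Theorem \ref{th:main}(a) applies with $T=1$ and $M=M(\eta,g)$.

In this proof, $C$ and $c$ are independent of $\eta$, while $C_\eta$ and the terms $o(\cdot)$, which refer to $n\to\infty$, may depend on it. We take $t\le t_0$, where $t_0=t_0(\eta)$ is so small that $Y_t$ is $2$-bi-Lipschitz.

Define
\[
\mathcal E[\rho]=\int\rho\,g\cdot V[\rho]=\int\rho\,g\cdot w[\rho]-5\phi\int\rho\,|ew[\rho]|^2 .
\]
The second part of Proposition \ref{pr:cons} involves only $\rho_0$ and $g$. Hence
\[
\Big|\frac{\mathrm d}{\mathrm dt}\int g\cdot x\,\rho_\eff-\mathcal E[\rho_\eff]\Big|\le C\phi^2+o(\phi^2).
\]
For the particles, \eqref{eq:bbeta} and \eqref{eq:riemann} give
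\[
\frac{\mathrm d}{\mathrm dt}\int g\cdot x\dd\rho_N=\langle f,u\rangle=\langle f,w\rangle-\int\sigma:\nabla w
=\mathcal E[\bar\rho]-\frac{5\phi}N\sum_j\beta_j:b_j+o(\phi^2).
\]
If two bounded densities satisfy $\W_\infty(\rho,\rho')\le h$ and $|x-x'|\le h$, then
\begin{equation}\label{eq:half}
|w[\rho](x)-w[\rho'](x')|\le C_\eta h,\qquad |ew[\rho](x)-ew[\rho'](x')|\le C_\eta h^{1/2}.
\end{equation}
The first bound follows from \eqref{eq:k}. The second follows in the same way from $|\nabla\Phi(a)-\nabla\Phi(a')|\le C|a-a'|^{1/2}(|a|^{-5/2}+|a'|^{-5/2})$. With \eqref{eq:W}, we get $|\mathcal E[\bar\rho]-\mathcal E[\rho_\eff]|\le C_\eta t^{1/2}\phi^2+o(\phi^2)$.

Split $\beta_j=\beta_j'+\beta_j''$, where $\beta_j'$ is the contribution of the partner $j'$ of $j$. Different pairs remain $\frac1{4n}$-separated. Consequently $|b_j|\le C$ for large $n$, and \eqref{eq:single} gives $\|\sigma\|_{L^\infty}\le C+C_\eta(\eps+\phi\log N)\le 2C$. The proof of \eqref{eq:beta}, with the length $1/n$ in place of $\eps$, shows that $\frac1N\sum_j|\beta_j''|^4\le C\phi^4$.

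For the partner term, we have $\beta_j'=\LL(X_j-X_{j'})\Pi_{j'}+o(\phi)$. The vector $(X_j-X_{j'})/\eps$ is within $C_\eta t$ of $\pm\nu_k$. Moreover $|\beta_{j'}|\le C_\eta\phi\log N=o(1)$, and by \eqref{eq:half} both $b_j$ and $b_{j'}$ are within $C_\eta t^{1/2}+o(1)$ of $b^0(Z_k)$. Since $N\eps^3=2\eta^3$ and $\int\rho_0|b^0|^2>0$, \eqref{eq:positive} yields
\[
\frac{5\phi}N\sum_j\beta_j':b_j\ge\phi^2\big(c\eta^{-3}-C_\eta t^{1/2}-o(1)\big).
\]
Altogether,
\[
\frac{\mathrm d}{\mathrm dt}\int g\cdot x\dd(\rho_\eff-\rho_N)\ge\phi^2\big(c\eta^{-3}-C-C_\eta t^{1/2}-o(1)\big).
\]
Choose first $\eta$ and then $t_0$ so small that the right-hand side is at least $\phi^2$ on $[0,t_0]$ for large $n$. Integration gives $|g|\,\W_1(\rho_N(t_0),\rho_\eff(t_0))\ge t_0\phi^2-o(\phi^2)$.
\end{proof}

\begin{proof}[Proof of (ii)]
Choose $x_0$ with $b_*:=b^0(x_0)\ne0$. By \eqref{eq:positive}, there is an open circular cone $\mathcal V$ on which $b_*:\LL b_*>0$. Take the configuration of Proposition \ref{pr:examples}(ii), and replace it inside $B_\phi(x_0)$ by $\eps\Z^3\cap(x_0+\mathcal V)$. Then \eqref{H1} holds, $N\eps^3\to1$, and $\W_1(\rho_N(0),\rho_0)\to0$.

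We work at time $0$. Suppose that $\|\nabla u\|_{L^\infty}$ is bounded along a subsequence, and let constants depend on this bound.

The field $eU_j$ is biharmonic in $B_{\eps/2}(X_j)$. So its values on $B_{2R}(X_j)$ are controlled by its values on the shell $\frac\eps4<|x-X_j|<\frac\eps2$. On this shell, $|eU_j|\ls1+\phi\|\sigma_j\|_{L^\infty}$. By \eqref{eq:single}, $\sigma$ is bounded. Hence \eqref{eq:mass} and \eqref{eq:far} hold.

For $r\in\D\cap[\eps^{1/2},\phi/4]$, let $E_r$ be the sum of $b_*$ and the strain component of $\sum_{r'>r}\Gamma_{r'}*\sigma(x_0)$. The kernel of $\sigma\mapsto Dv_r$ differs from $\sum_{r'>r}\Gamma_{r'}$ by $O(r(r+|x|)^{-4})$. Thus $E_r=b_*+ev_r(x_0)+O(\phi)$ is bounded. For the largest such $r$, \eqref{eq:mass} gives $E_r=b_*+O(\phi|\log\phi|)$.

Consider the particles in $B_{3r}(x_0)$. They satisfy $b_j=b_*+o(1)$, by \eqref{eq:riemann} and the convergence of the densities. To compute $\beta_j$, split $\sigma$ into its parts outside and inside $B_{8r}(x_0)$. By \eqref{eq:mass}, the outer part contributes $E_r-b_*+O(\phi)$. By the proof of \eqref{eq:beta}, the inner part contributes $O(\phi)$ in the mean over these particles. So $\Pi_j=\frac{5\phi}N(E_r+o(1))$ in the mean. Evaluating the Riemann sum for $\Gamma_r*\sigma(x_0)$, we find, uniformly in $r$,
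\[
E_{r/2}=E_r+\phi\,\bar\LL E_r+o(\phi),\qquad \bar\LL=5\int_{\mathcal V}\varphi\,\LL\dd x .
\]
The operator $\bar\LL$ is symmetric and $b_*:\bar\LL b_*>0$. It therefore has an eigenvector $E^*$ with positive eigenvalue and $E^*:b_*>0$. By induction, $E^*:E_r$ increases by at least $c\phi$ each time $r$ is halved. There are at least $c|\log\eps|$ such steps. Since $\phi|\log\eps|\to\infty$, this contradicts the boundedness of $E_r$.
\end{proof}

\section{Locally mixing and locally ordered configurations}\label{sec:examples}

\begin{proof}[Proof of Proposition \ref{pr:examples}]
Fix $y$, and put $\lambda=\rho_0(y)/\|\rho_0\|_{L^\infty}$. In \eqref{S2} we may assume that $K\eps\le r$, since otherwise the right-hand side is at least $2$. Then only sites in $B_{2r}(y)$ matter, and their thresholds are $\lambda+O(r)$. Let $\xi$ be uniform in $[0,1]^3$ and independent of all other variables.

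\emph{(i)} Let $\E_y$ be the law of $\{z\in\Z^3:\vartheta(z)<\lambda\}-\xi$, which is translation invariant. Given $\xi$, the variables $\Psi(P-h)$ and $\Psi(P-h')$ are independent for $|h-h'|\ge2K$. Their conditional expectation is $\Z^3$-periodic in $h$, with mean $\E_y\Psi$. For integer $\ell$, this gives $\Var_y\Psi^\ell\le C(K/\ell)^3\Var_y\Psi$, and hence \eqref{S1}.

Replacing all thresholds by $\lambda$ changes $P_x\cap B_K$ with probability $O(K^3r)$. By periodicity, the expectation of $\fint_{B_r(y)}\Psi(P_x)\dd x$ is therefore $\E_y\Psi+O(K^3r+\eps/r)$. This average depends on $O((r/\eps)^3)$ independent variables, each of which can change it by $O((K\eps/r)^3)$. By the bounded differences inequality, it deviates from its expectation by more than $CK^3\eps/r$ with probability at most $2e^{-r/\eps}$. This proves \eqref{S2}.

\emph{(ii)} The formula for $\vartheta$ extends to triples of $2$-adic integers. Let $\mathfrak z$ be such a triple with independent uniform digits. Let $\E_y$ be the law of $\{z\in\Z^3:\vartheta(z+\mathfrak z)<\lambda\}-\xi$, which is translation invariant. We have
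\begin{equation}\label{eq:bayer}
\vartheta(z)=\vartheta_k(z)+8^{-k}\vartheta(\lfloor z/2^k\rfloor),
\end{equation}
where $\vartheta_k$ is $2^k$-periodic and takes each value in $8^{-k}\{0,\dots,8^k-1\}$ exactly once per period cell.

To prove \eqref{S2}, choose $2^k$ comparable to $(r/\eps)^{1/2}$. On the relevant sites, $X^0/\eps$ agrees with the periodic pattern $\{\vartheta_k<\lambda\}$ outside the periodic set $\{|\vartheta_k-\lambda|\le Cr+8^{-k}\}$. This set has density $O(r+8^{-k})$. The same is true for the random pattern, up to a translation that is uniform modulo $2^k\Z^3$. The mean of a bounded $2^k\eps$-periodic function over $B_r(y)$ is within $O(2^k\eps/r)$ of its mean over a period cell. The left-hand side of \eqref{S2} is therefore at most $CK^3(r+8^{-k})+C2^k\eps/r$, as required.

To prove \eqref{S1}, we may assume that $\lambda<1$, since otherwise $\Psi^\ell$ is almost surely constant. Choose $k$ with $2K<2^k\le4K$, and write $8^k\lambda=n+\lambda'$ with $n\in\Z$ and $\lambda'\in[0,1)$. Condition on $\xi$ and on $\mathfrak z\bmod2^k$. By \eqref{eq:bayer}, this almost surely determines the state of all sites, except those in one coset of $2^k\Z^3$. Indexed by $i\in\Z^3$, these sites have occupation variables $o_i=\mathbf 1\{\vartheta(i+\mathfrak z')<\lambda'\}$, where $\mathfrak z'$ is distributed like $\mathfrak z$.

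A ball $B_K(h)$ can contain only the nearest of these sites. Denote its index by $i(h)$. Then
\[
\Psi(P-h)=\Psi_0(h)+\Psi_1(h)\,(o_{i(h)}-\lambda')
\]
with $2^k$-periodic functions $\Psi_0$ and $\Psi_1$. Changing the conditioning only translates these functions. Taking means over a period cell, we get
\[
\fint\Psi_0=\E_y\Psi,\qquad \Var_y\Psi\ge\lambda'(1-\lambda')\fint\Psi_1^2 .
\]
Let $H=\ell/2^k$, which is a power of two. By \eqref{eq:bayer}, the sum of the $o_i$ over a cube of $H^3$ indices almost surely takes one of two adjacent integer values in $[0,H^3]$. Its mean is $H^3\lambda'$. Its variance is therefore at most
\[
H^3\min\{\lambda',1-\lambda'\}\le2H^3\lambda'(1-\lambda').
\]
Splitting $Q_\ell$ into $H^3$ period cells and using Jensen's inequality, we conclude that
\[
\Var_y\Psi^\ell\le2H^{-3}\lambda'(1-\lambda')\fint\Psi_1^2\le2\,(4K/\ell)^3\Var_y\Psi .
\]

Finally, in both cases apply \eqref{S2} with $r=\eps^{1/2}$ to the observable $\mathbf 1\{P\cap B_{1/2}\ne\emptyset\}$. It shows that $\eps^3\sum_j\delta_{X_j^0}$ converges weakly to $\rho_0/\|\rho_0\|_{L^\infty}$, in probability in case (i). All particles lie in the compact support of $\rho_0$, so the remaining assertions follow.
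\end{proof}

\begin{thebibliography}{HMS24}

\bibitem[AL87]{AL87} M.~Avellaneda and F.-H.~Lin. Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.} 40 (1987).

\bibitem[AS16]{AS16} S.~N.~Armstrong and C.~K.~Smart. Quantitative stochastic homogenization of convex integral functionals. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).

\bibitem[Bay73]{Bay73} B.~E.~Bayer. An optimum method for two-level rendition of continuous-tone pictures. \emph{IEEE International Conference on Communications} (1973).

\bibitem[DG20]{DG20} M.~Duerinckx and A.~Gloria. On Einstein's effective viscosity formula. arXiv:2008.03837.

\bibitem[DG21]{DG21} M.~Duerinckx and A.~Gloria. Quantitative homogenization theory for random suspensions in steady Stokes flow. arXiv:2103.06414.

\bibitem[DL89]{DL89} R.~J.~DiPerna and P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989).

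\bibitem[DM12]{DM12} R.~Danchin and P.~B.~Mucha. A Lagrangian approach for the incompressible Navier--Stokes equations with variable density. \emph{Comm. Pure Appl. Math.} 65 (2012).

\bibitem[Due23]{Due23} M.~Duerinckx. Semi-dilute rheology of particle suspensions: derivation of Doi-type models. arXiv:2302.01466.

\bibitem[Gal11]{Gal11} G.~P.~Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}. 2nd ed., Springer, 2011.

\bibitem[GH20]{GH20} D.~G\'erard-Varet and M.~Hillairet. Analysis of the viscosity of dilute suspensions beyond Einstein's formula. \emph{Arch. Ration. Mech. Anal.} 238 (2020).

\bibitem[GH21]{GH21} D.~G\'erard-Varet and R.~M.~H\"ofer. Mild assumptions for the derivation of Einstein's effective viscosity formula. \emph{Comm. Partial Differential Equations} 46 (2021), 611--629.

\bibitem[GH24]{GH24} D.~G\'erard-Varet and R.~M.~H\"ofer. Correction to Doi type models for suspensions. arXiv:2410.07702.

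\bibitem[Hau09]{Hau09} M.~Hauray. Wasserstein distances for vortices approximation of Euler-type equations. \emph{Math. Models Methods Appl. Sci.} 19 (2009).

\bibitem[HMS24]{HMS24} R.~M.~H\"ofer, A.~Mecherbet and R.~Schubert. Non-existence of mean-field models for particle orientations in suspensions. \emph{J. Nonlinear Sci.} 34 (2024).

\bibitem[H\"of18]{Hof18} R.~M.~H\"ofer. Sedimentation of inertialess particles in Stokes flows. \emph{Comm. Math. Phys.} 360 (2018).

\bibitem[HS21]{HS21} R.~M.~H\"ofer and R.~Schubert. The influence of Einstein's effective viscosity on sedimentation at very small particle volume fraction. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 38 (2021), 1897--1927. arXiv:2008.04813.

\bibitem[HW20]{HW20} M.~Hillairet and D.~Wu. Effective viscosity of a polydispersed suspension. \emph{J. Math. Pures Appl.} 138 (2020).

\bibitem[JO04]{JO04} P.-E.~Jabin and F.~Otto. Identification of the dilute regime in particle sedimentation. \emph{Comm. Math. Phys.} 250 (2004).

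\bibitem[Li26]{Li26} X.~Li. Sedimenting particle sheets in Stokes flow. arXiv:2612.28454.

\bibitem[Mec19]{Mec19} A.~Mecherbet. Sedimentation of particles in Stokes flow. \emph{Kinet. Relat. Models} 12 (2019).

\bibitem[NS20]{NS20} B.~Niethammer and R.~Schubert. A local version of Einstein's formula for the effective viscosity of suspensions. \emph{SIAM J. Math. Anal.} 52 (2020).

\bibitem[Ste93]{Ste93} E.~M.~Stein. \emph{Harmonic Analysis}. Princeton University Press, 1993.

\end{thebibliography}

\end{document}
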